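\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal wiring of congested networks with many hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest average shortest path on a ring of $n$ nodes served by a large number $N$ of congested hubs. The minimum is taken over all wirings and all hub sizes, and is obtained with its exact leading constant. For linear costs, it scales as $n^{1/2}N^{-1/4}$ when a journey may use only one hub. The optimal wirings are crystalline in origin--destination space, with different lattices for directed and undirected rings. When transfers are allowed it scales as $(n/N)^{1/2}$. If each ring node carries at most one spoke, this law crosses over to an explicit logarithmic floor which no number of hubs can break. The results cover every convex power-law cost.
\end{abstract}

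\maketitle

Hubs shorten journeys in transport, communication and biological networks, but a hub slows down as it acquires connections. Ashton, Jarrett and Johnson \cite{AJJ} quantified this trade-off by adding a congestion cost to the ring-and-hub model of Dorogovtsev and Mendes \cite{DM}. For one randomly wired hub on a directed ring of $n$ nodes, with a cost $k$ per connection, they found a minimal average shortest path of about $\sqrt{8kn}$. They also derived the path-length distribution for two hubs with constant costs. Later work treated other cost functions and nested rings around one hub \cite{JAFJ,review}. Optimal wirings have been studied for uncongested rings \cite{Nishikawa} and for planar networks with transfer costs \cite{Aldous}. To our knowledge, the optimum for several congested hubs has not been found.

Here we solve this problem to leading order for a large number of hubs, both under the rule of Ref.~\cite{AJJ} that a journey uses at most one hub and with free transfers. The main results are Eqs.~(\ref{main1}), (\ref{main2}) and (\ref{main3}). Each follows from a lower bound valid for every wiring, together with a network that attains it.

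The ring has links of unit length. We set $\sigma=1$ if they are directed and $\sigma=2$ if not, and write $r(x,y)$ for the distance along the ring. There are at most $N$ hubs. Hub $i$ is joined to $\rho_i$ ring nodes, its \emph{feet}, by undirected spokes of length $1/2$. Passing through it costs an extra $c_i=k\rho_i^\alpha$, where $k>0$ and $\alpha\ge1$ are fixed. The linear and quadratic costs of Ref.~\cite{AJJ} are $\alpha=1,2$. We minimize $\bar\ell=n^{-2}\sum_{x,y}\ell(x,y)$, where $\ell$ is the shortest allowed path between ring nodes, costs included. All limits are for $n\to\infty$, $N$ may depend on $n$, and $\simeq$ means that the ratio tends to one. With $\beta=\alpha/(1+\alpha)$, define
\begin{equation}
\Phi(a)=\min_{\rho>0}\Big[k\rho^\alpha+\frac a\rho\Big]=(1+\alpha)k^{1-\beta}\Big(\frac a\alpha\Big)^{\beta}.
\end{equation}
The minimizer $\rho_*=\rho_*(a)$ satisfies $\alpha k\rho_*^\alpha=a/\rho_*$. In this notation, the single-hub optimum of Refs.~\cite{AJJ,JAFJ} is $\Phi(2n/\sigma)$.

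Two elementary facts will be used repeatedly. Only a fraction $O((T+1)/n)$ of pairs have $r(x,y)\le T$. Also, for any node $s$ and any $\tau\ge0$,
\begin{equation}\label{sum}
\sum_x\big(\tau-1-r(x,s)\big)_+\le\sigma\tau^2/2,
\end{equation}
and likewise for $r(s,x)$, where $u_+=\max(u,0)$.

Consider first one hub. Evenly spaced spokes, as in Ref.~\cite{Nishikawa}, give $\bar\ell\le k\rho^\alpha+n/(\sigma\rho)+O(1)$, and hence achieve $T=\Phi(n/\sigma)$ to leading order. No wiring does better. Put $\tau=\min(T,n/\sigma\rho)$. By Eq.~(\ref{sum}), one plus the walk to the nearest foot, truncated at $\tau$, has mean at least $\tau/2$. The same holds at the other end of the journey. Discarding pairs with $r\le3T$ gives $\bar\ell\ge\min(k\rho^\alpha,T)+\tau-o(T)\ge T-o(T)$. For linear costs, optimal wiring thus lowers $\sqrt{8kn}$ to $\sqrt{4kn}$.

Now let $L_1(n,N)$ be the minimum of $\bar\ell$ for $N$ hubs when a journey may use at most one of them. As in Ref.~\cite{AJJ}, a node may be attached to several hubs. We will prove that if $N\to\infty$ and $N/n^2\to0$, then
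\begin{equation}\label{main1}
L_1\simeq\Phi\Big(\frac{\kappa n}{\sqrt N}\Big),\qquad
\kappa=\begin{cases}5/(3\sqrt3)&\text{directed},\\ \sqrt2/3&\text{undirected}.\end{cases}
\end{equation}
Moreover, $L_1\ge(1-o(1))\Phi(\kappa n/\sqrt N)$ for \emph{every} $N$. For linear costs, Eq.~(\ref{main1}) reads $L_1\simeq2\sqrt{\kappa kn}\,N^{-1/4}$, with prefactor $2\sqrt\kappa\approx1.96$ (directed) or $1.37$ (undirected).

For the lower bound, we regard each ordered pair $(s,s')$ of feet of hub $i$ as a \emph{site} in the plane of origins and destinations. The hub supplies $\rho_i^2$ sites, each offering a route of length $1+c_i+r(x,s)+r(s',y)$. Set
\[
a=\frac{\kappa n}{\sqrt N},\qquad \tau_*=\frac{3a}{2\rho_*},\qquad t=k\rho_*^\alpha+\tau_* .
\]
It suffices to show that
\begin{equation}\label{goal}
\bar\ell\ge t-\frac4{27\kappa^2}\,\frac{N\rho_*^2\tau_*^3}{n^2}-O\Big(\frac{t(t+1)}n\Big).
\end{equation}
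Indeed, the second term equals $\tau_*/3$, we have $t-\tau_*/3=\Phi(a)$, and $t=O(\Phi(a))=o(n)$.

On the undirected ring, we use $\ell\ge t-(t-\ell)_+$ and bound $(t-\ell)_+$ by the sum of its values over the ring route and all sites. The ring route gives the error term in Eq.~(\ref{goal}). Summed over $x$ and $y$, a site of hub $i$ contributes at most
\[
\iint(t-c_i-|u|-|v|)_+\,du\,dv=\tfrac23(t-c_i)_+^3 .
\]
The function $\rho^2(t-k\rho^\alpha)_+^3$ is largest where $2(t-k\rho^\alpha)=3\alpha k\rho^\alpha$, that is, at $\rho_*$. Each hub therefore contributes at most $\frac23\rho_*^2\tau_*^3$, which proves Eq.~(\ref{goal}).

On the directed ring this argument is not sharp, because the region served by a site is a triangle, and translates of a triangle cannot tile the plane. We use instead the decomposition into staircases known from covering problems \cite{stairs}. The constant $5/(3\sqrt3)$ is that of the best L-shaped \emph{lattice} tile for double-loop networks \cite{WC}. Our task is to exclude nonlattice wirings as well, including mixtures of large and small hubs.

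Put $t'=t+\tau_*/5$ and discard the hubs with $c_i>t'$. If none remain, Eq.~(\ref{goal}) is immediate. Otherwise use coordinates $(-x,y)$, and repeat the sites with period $n$ in both directions. A site $\mathbf s$ of cost $c$ serves the quadrant $\mathbf s+(u,v)$, $u,v\ge0$, at price $c+u+v$. Let $H$ be the lowest price at a point. The average of $H$ over the unit square with lower left corner $(-x,y)$ is exactly the length of the best remaining hub route from $x$ to $y$. Discarding the pairs with $r\le t'$, we obtain
\begin{equation}\label{cap}
\bar\ell\ge\frac1{n^2}\iint_{[0,n)^2}\min(H,t')-O\Big(\frac{t(t+1)}n\Big).
\end{equation}

Wherever two quadrants overlap, the site with the larger $s_1+s_2-c$ is cheaper. Order the sites by this quantity, breaking ties lexicographically by position and then by hub index. The \emph{cell} of a site is its quadrant minus all quadrants of higher sites. The cells partition the plane periodically. A nonempty cell is a bounded half-open staircase, with $j\ge1$ steps and $j-1$ reflex corners.

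A reflex corner belongs to some other cell, which does not contain the points immediately to the left of it or below it. The corner must therefore be the apex $\mathbf s$ of that other cell. Each apex is a reflex corner of at most one cell, so over the nonempty cells of one period
\begin{equation}\label{euler}
\sum(j-2)\le0 .
\end{equation}

We next bound the contribution of one cell. Measure lengths in units of $\tau_*$, put $\tau=(t-c)/\tau_*\ge-1/5$, and define
\[
G=\iint_{\rm cell}\max\big(\tau-u-v,-\tfrac15\big)\,du\,dv .
\]
The first term of Eq.~(\ref{cap}) is then $t-\tau_*^3n^{-2}\sum G$. We claim that a cell belonging to a hub with $\rho$ spokes obeys
\begin{equation}\label{cell}
G\le\frac4{25}\frac{\rho_*^2}{\rho^2}+\frac2{375}(j-2).
\end{equation}
Summing over the at most $\rho^2$ nonempty cells of each hub and using Eq.~(\ref{euler}) gives $\sum G\le\frac4{25}N\rho_*^2$, which is Eq.~(\ref{goal}).

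To prove Eq.~(\ref{cell}), note that $\alpha\ge1$ implies
\[
\tau=1-\frac{2}{3\alpha}\Big[\Big(\frac\rho{\rho_*}\Big)^{\alpha}-1\Big]\le1-\frac23\Big(\frac\rho{\rho_*}-1\Big).
\]
Hence $\tau<5/3$ and
\begin{equation}\label{budget}
\frac4{25}\frac{\rho_*^2}{\rho^2}\ge\frac{16}{25(5-3\tau)^2}.
\end{equation}
For $-1/5\le\tau\le0$, the right side is at least $1/49>2/375$ while $G\le0$, so the claim holds.

For $\tau>0$, use the coordinates $z=u-v$ and $w=u+v-\tau$. The cell is $|z|-\tau\le w<h(z)$. The graph of $h$ follows the $2j$ sides of the staircase and then continues along the two axes, always with slope $\pm1$. With $\psi(w)=2\int_0^w\min(w',\frac15)\,dw'$, we have
\[
G=\frac14\int\big[\psi(|z|-\tau)-\psi(h(z))\big]\,dz .
\]
The integrand is nonpositive for $|z|>\tau$. For $|z|\le\tau$, the first term integrates to $2\tau^3/3$, and $\psi(h)\ge\frac1{25}-(\frac1{25}-h^2)_+$. The integral of $(\frac1{25}-h^2)_+$ is at most $4/375$ along each side of the staircase. It is at most $2/375$ along each axis, since $h\le0$ there. Thus
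\begin{align*}
G&\le\frac{\tau^3}6-\frac\tau{50}+\frac{2j+1}{375}\\
&=\frac{25\tau^3-3\tau+2}{150}+\frac{2(j-2)}{375}.
\end{align*}
Equation~(\ref{cell}) now follows from Eq.~(\ref{budget}) and the identity
\begin{multline*}
96-(25\tau^3-3\tau+2)(5-3\tau)^2\\
=(1-\tau)^2(46+227\tau+300\tau^2-225\tau^3).
\end{multline*}
Its right side is nonnegative on $[0,5/3]$, because $225\tau^3\le300\tau^2+125\tau$ there. This completes the lower bound.

We now build networks that attain it. Mark grid nodes $i\delta$ around the ring, and let $q=3$ (directed) or $q=2$ (undirected). Suppose that, within some region, every pair $(i\delta,i'\delta)$ with $i+i'\equiv\gamma\pmod q$ is a site.

On the directed ring, walking to the next grid node and from the preceding one costs $\delta+O(1)$ on average. In two cases out of three, one further grid step is needed to correct the residue, so the mean walk is $5\delta/3+O(1)$. On the undirected ring the cells are diamonds of radius $\delta$, and the mean walk is $2\delta/3+O(1)$. In both cases it equals $\kappa\sqrt q\,\delta+O(1)$.

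Two hubs with alternating, evenly spaced spokes realize the undirected lattice. Hence $L_1(n,2)\simeq\Phi(n/3)$ for the undirected two-hub network. For large $N$, we must assemble the lattice from many hubs while wasting almost no sites.

Fix $0<\epsilon<1/2$ and an integer $b\ge4$ with $b/(b-1)\le1+\epsilon$. Take
\[
\delta=\Big\lceil\frac{(1+\epsilon)n}{\rho_*\sqrt{qN}}\Big\rceil,\qquad M=\lfloor\rho_*/b\rfloor .
\]
Both diverge because $N/n^2\to0$. Cut the ring into $V\simeq b\sqrt{N/q}/(1+\epsilon)$ arcs of $qM$ grid nodes each, leaving a remainder shorter than one arc. For each unordered pair of distinct arcs $I,I'$, choose a residue $\gamma_{II'}$ uniformly and independently. Form a graph whose vertices are pairs $(I,\phi)$, where $\phi$ is a residue mod $q$. Join $(I,\phi)$ to $(I',\phi')$ when $\phi+\phi'\equiv\gamma_{II'}$.

Almost all edges of this graph can be covered by edge-disjoint cliques of size $b$. To see this, we use the Frankl--R\"odl--Pippenger theorem \cite{nibble}: if a hypergraph of fixed uniformity has all degrees $(1+o(1))D$ and all codegrees $o(D)$, then it has a matching covering all but a fraction $o(1)$ of its vertices. We apply it to the hypergraph whose vertices are the edges of our graph and whose hyperedges are the $b$-cliques.

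Given $\gamma_{II'}$, an edge between $I$ and $I'$ lies on average in
\[
D=\binom{V-2}{b-2}q^{\,b-1-b(b-1)/2}
\]
cliques. Changing one of the $O(V)$ other residues involving $I$ or $I'$ alters this number by $O(V^{b-3})$. Changing any remaining residue alters it by $O(V^{b-4})$. By the bounded-differences inequality \cite{McD}, a deviation above $V^{b-9/4}$ has probability $e^{-\Omega(\sqrt V)}$. So for some choice of residues, all degrees are $(1+o(1))D$. Two distinct edges lie in $O(V^{b-3})=o(D)$ common cliques, and the theorem applies.

Assign a hub to each selected clique. For each vertex $(I,\phi)$ of the clique, attach the hub to the $M$ grid nodes of $I$ with residue $\phi$. The hub has $bM\le\rho_*$ spokes, and the number of hubs is at most
\[
\frac{qV^2}{b(b-1)}\le(1+o(1))\frac N{1+\epsilon}.
\]
For almost every pair of arcs, all $q$ edges are covered and the lattice is complete. The pairs $(x,y)$ that it fails to serve, including those within $2\delta$ of the end of an arc, form a fraction $o(1)$.

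At least $\epsilon N/2$ hubs remain for these exceptional pairs. Divide the ring afresh into $\lfloor\sqrt{\epsilon N/2}\rfloor$ nearly equal arcs. Give each pair of these arcs, equal or distinct, a hub with $\lfloor\rho_*/2\rfloor$ spokes spread evenly over each. Every journey then has length $O(\Phi(a)/\sqrt\epsilon)$, so the exceptional pairs contribute $o(\Phi(a))$. Altogether $\bar\ell\le k\rho_*^\alpha+(1+\epsilon)a/\rho_*+o(\Phi(a))$. Letting $\epsilon\to0$ proves Eq.~(\ref{main1}).

For comparison, in the continuum limit of Ref.~\cite{AJJ} the total walk to and from a randomly wired hub exceeds $u$ with probability $(1+\sigma pu)e^{-\sigma pu}$, where $p=\rho/n$. Taking the best of many independent, identical hubs corresponds to $\kappa=\sqrt{\pi/2}/\sigma$, about $30\%$ above the optimum. The factor of two relating random directed and undirected networks \cite{AJJ,DM} also fails for optimal ones, where the ratio of the two values of $\kappa$ is $5/\sqrt6$.

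We turn to journeys through any number of hubs, each charging its own cost. Let $L_\infty$ be the minimum of $\bar\ell$, and put $F=\Phi(n/2\sigma N)$. If $N\to\infty$ and $N/n\to0$, then
\begin{equation}\label{main2}
L_\infty\simeq2F .
\end{equation}
The construction below uses one ring node as an uncongested interchange for all hubs. It is natural to forbid this by allowing at most one spoke per ring node, as in the single-hub model. Call the resulting minimum $L'_\infty$. Whenever $N\to\infty$ with $N\le n$, we will show that
\begin{equation}\label{main3}
L'_\infty\simeq2F+\frac{\ln N}\theta ,
\end{equation}
where $\theta$ is the unique positive root of
\begin{equation}\label{theta}
\sigma\max_{\rho=2,3,\dots}(\rho-1)e^{-\theta(1+k\rho^\alpha)}=e^\theta-1 .
\end{equation}
Let $\rho_0$ be a maximizer. For linear costs, $2F=\sqrt{8kn/\sigma N}$.

For the lower bounds, now set $a=n/2\sigma N$ and $t=k\rho_*^\alpha+2a/\rho_*\le2F$. Let $A(x)$ be the minimum of $r(x,s)+1+c_i$ over all hubs $i$ and their feet $s$. Define $B(y)$ similarly, using $r(s,y)$. The function $\rho(t-k\rho^\alpha)_+^2$ is largest at $\rho_*$. Equation~(\ref{sum}) therefore gives
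\begin{equation}\label{access}
\frac1n\sum_x\min(A,t)\ge t-\frac{\sigma N}{2n}\rho_*\Big(\frac{2a}{\rho_*}\Big)^2=F,
\end{equation}
and the same holds for $B$. A path through two or more hubs has length at least $A(x)+\Delta+B(y)$, where $\Delta$ is the length of its part between the first and last hubs.

For Eq.~(\ref{main3}) with $F\le\ln^2N$, let $\Delta_0=(1-\epsilon)(\ln N)/\theta$. In all other cases the logarithmic term is absent or negligible, and we let $\Delta_0=0$. Put $T=4F+\Delta_0$. We show that all but a fraction $o(1)$ of pairs obey
\begin{equation}\label{typical}
\ell(x,y)\ge\min(A(x),t)+\min(B(y),t)+\Delta_0 .
\end{equation}
Averaging with Eq.~(\ref{access}) and letting $\epsilon\to0$ then gives both lower bounds.

Equation~(\ref{typical}) is automatic if $\ell>T$. A hub on a path of length at most $T$ has $O(T^{1/\alpha})$ spokes, so $O(T^{1/\beta})$ nodes lie within ring distance $T$ of its feet. Paths of length at most $T$ with no hub or one hub therefore serve a fraction $O(T/n+NT^{2/\beta}/n^2)$ of pairs. This tends to zero, since $T^{1/\beta}=O(n/N+(\ln N)^{1/\beta})$.

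It remains to count paths with $\Delta<\Delta_0$ when each node has at most one spoke. We use a Moore-type count, weighted as for codes with unequal letter costs \cite{Shannon}. After leaving its first hub, a shortest path consists of \emph{stages}. Each stage is a walk of $d\ge1$ steps in one of $\sigma$ directions, followed by passage through the hub found there to one of its other feet. Give a stage of length $\lambda$ the weight $e^{-\theta\lambda}$. By Eq.~(\ref{theta}), the stages starting at any node have total weight at most one. Hence so do the sequences of any given number of stages, and at most $(\Delta_0+1)e^{\theta\Delta_0}$ sequences have length at most $\Delta_0$.

We must also choose the first hub, the origin, the exit spoke, the walk to the last hub, and the destination. This gives at most $N^{2-\epsilon}T^{O(1)}$ pairs. Here $T=O(\ln^2N)$ and $N\le n$, so their number is $o(n^2)$. This proves Eq.~(\ref{typical}).

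To attain Eq.~(\ref{main2}), give each hub $\lfloor\rho_*\rfloor$ spokes and spread all these spokes evenly around the ring. Then attach every hub to one common node. Each end of a journey costs $(1+o(1))F$ on average.

Attaining Eq.~(\ref{main3}) requires a distributed interchange. We may assume $N\le n/\sqrt{\ln n}$, since further hubs do not change the right side to leading order. Reserve an arc of $O(N)$ nodes. Use $\lfloor(1-\epsilon)N\rfloor$ \emph{access} hubs with $\lfloor\rho_*\rfloor$ spokes each, spread evenly over the rest of the ring. Each end of a journey then costs $(1+O(\epsilon))F$ on average.

Call a hub with two spokes a \emph{bridge}. A \emph{junction} is a bounded run of reserved nodes whose two ends are joined by a bridge. Its nodes are within $O(1)$ of one another in both directions. Connect the access hubs, by one extra spoke each, to junctions in groups of $g$. Make these junctions the leaves of a balanced binary tree, with junctions as vertices and bridges as edges. For a sufficiently large constant $g$, this takes at most $\epsilon N/2$ hubs.

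Any two junctions are now within $O(\ln N)$. Choose a level of the tree with $P=\Theta(N/\ln^4N)$ vertices, which we call \emph{stations}. Each leaf is within $O(\ln\ln N)$ of a station.

The stations are joined through a \emph{core} of $P$ consecutive ring segments, placed between two junctions. Each segment has a central \emph{gate}, bridged to its own station, with $\Lambda$ nodes on either side. Here $\Lambda\simeq\ln^2N$ is a multiple of $\rho_0$. Partition the $m=2\Lambda P$ non-gate nodes uniformly at random into groups of $\rho_0$, and give each group a hub. This takes $o(N)$ hubs. The core is a weighted analogue of a cycle with a random matching \cite{BC}, and we analyze it by the usual two-sided search.

Fix an integer $J\ge2$ and define $\theta_J$ by
\[
\sigma(\rho_0-1)\sum_{d=1}^Je^{-\theta_J(1+k\rho_0^\alpha+d)}=1 ,
\]
so that $\theta_J\to\theta$ as $J\to\infty$. Given two distinct gates, search forward from the node after the first and backward from the node before the second. These two nodes start \emph{open}, with label $\lambda=0$. A label records the length of a path already found, and its node has weight $e^{-\theta_J\lambda}$. Define $\lambda_0$ by $e^{\theta_J\lambda_0}=\sqrt m\ln m$.

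While some open node has $\lambda\le\lambda_0$, close it and reveal its hub. Call this step \emph{clean} if the other feet of the hub are more than $2J$ from one another, from all previously opened or revealed nodes, and from all gates and segment ends. After a clean step, open the $\sigma J$ nodes reached from each such foot by $d=1,\dots,J$ steps of the search, with labels $\lambda+1+k\rho_0^\alpha+d$. Otherwise open nothing, and close any open node that was revealed as a foot.

Clean steps conserve weight, so each generation of either search has weight at most one. At most $\lambda_0+1$ generations are expanded, and each expanded node has weight at least $e^{-\theta_J\lambda_0}$. Hence only $O(\sqrt m\ln^2m)$ nodes are ever touched. Conditionally on the past, a step is therefore unclean with probability $O(1/\Lambda)$. The expected weight lost at the expanded nodes is $O(\lambda_0/\Lambda)=o(1)$. The expected weight of open nodes revealed as feet is $O(1/m)$ per step, which also sums to $o(1)$.

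With probability $1-o(1)$, each search thus retains weight at least $1/2$. It then ends with at least $K=\frac12\sqrt m\ln m$ open nodes, all with labels at most $\lambda_0+O(1)$. The unrevealed part of the partition is still uniform. Revealing the hubs of the forward open nodes in turn, the probability that none has a backward open node as a foot is at most $(1-K/m)^{K/\rho_0}=o(1)$.

So with probability $1-o(1)$, the two gates are within $2\lambda_0+O(1)\simeq(\ln N)/\theta_J$. Otherwise the tree supplies a route of length $O(\ln N)$. The expected distance between any two stations is therefore at most $(1+o(1))(\ln N)/\theta_J$.

Journeys with a reserved endpoint are negligible. Junction nodes form a fraction $o(1)$ of the ring and are within $O(\ln N)$ of every station. Core nodes form a fraction $O(\ln^{-2}N)$ and are within $O(\ln^2N)$ of every station. Some partition therefore achieves
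\[
\bar\ell\le(1+O(\epsilon))\,2F+(1+o(1))\frac{\ln N}{\theta_J}.
\]
Letting $\epsilon\to0$ and $J\to\infty$ proves Eq.~(\ref{main3}).

With one spoke per node, at most $n$ hubs can be used. Equation~(\ref{main3}) thus shows that $(\ln n)/\theta$ is the leading-order floor for any number of hubs. It is reached precisely when $N\gg n/(\ln n)^{1/\beta}$. For $k=\alpha=1$ on the directed ring, $\rho_0=4$ and $e^{-\theta}$ solves $3z^6+z=1$, so the floor is about $2.66\ln n$. On the undirected ring, $\rho_0=3$ and $4z^5+z=1$, giving about $2.12\ln n$.

In summary, we have found the best achievable average path through a ring with many congested hubs, and networks that achieve it. With one hub per journey, equal hubs arranged by a combinatorial design are asymptotically optimal. With transfers and one spoke per node, the optimum is attained by two kinds of hub: large ones that collect traffic, and a minority of small ones that exchange it. For fixed $N\ge2$ we have obtained the exact constant only for two hubs on the undirected ring without transfers. The other fixed values of $N$, and concave costs, remain open.

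\end{document}
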